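\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\title[Equidistribution over primes]{A short proof of equidistribution over primes in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J71, 11N45; Secondary 11N36}

\begin{document}

\begin{abstract}
Petridis and Risager showed that the Cartan angles of the matrices in $\SL_2(\Z)$ with $a^2+b^2+c^2+d^2$ prime are equidistributed, provided that there are as many such matrices as expected. We derive this from an upper bound sieve and Gauss's lattice point count, using nothing about zeros of $L$-functions. We also give short proofs of their unconditional theorems, for a shifted ordering and for double cosets in a quaternion group. These proofs include a family of Weyl sums which the original argument does not cover.
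\end{abstract}

\maketitle

\section{Introduction}

Let $S=(s_i)_{i\in I}$ be a family of points of $(\R/\Z)^2$, ordered by a size function $\nu:I\to\mathbb N$ with finite fibres. Write $\pi_S(x)$ for the number of indices whose size is a prime $p\le x$. One calls $S$ \emph{equidistributed over primes} if the corresponding points become uniformly distributed as $x\to\infty$. With $e(t)=e^{2\pi it}$, Weyl's criterion turns this into
\begin{equation}\label{weyl}
\sum_{p\le x}\ \sum_{\nu(i)=p}e(m\cdot s_i)=o(\pi_S(x))\qquad\text{for all }m=(m_1,m_2)\in\Z^2\setminus\{0\}.
\end{equation}

\begin{example}[Gaussian integers]
The one-dimensional model is the family of arguments of Gaussian integers, ordered by norm. It is equidistributed by Gauss's comparison of lattice points with areas. Its equidistribution over primes, due to Hecke \cite{He}, lies deeper and rests on the non-vanishing of $L$-functions. We shall see that the hyperbolic analogue of Hecke's theorem, Theorem \ref{thmE} below, needs only Gauss's argument and a sieve.
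\end{example}

\subsection{Main results}
Good \cite{Go} proved equidistribution theorems for double cosets in cofinite Fuchsian groups. Petridis and Risager \cite{PR} restricted arithmetic instances of them to primes. The three theorems below are their Theorems 1.1, 1.2 and 1.4. All our references to \cite{PR} are to the arXiv version.

\subsubsection{The elliptic case}
For $\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ put $\nu(\g)=a^2+b^2+c^2+d^2$. Apart from the four matrices with $\nu(\g)=2$, which we ignore, the Cartan decomposition
\[
\g=\kappa(\theta_1)\begin{pmatrix}e^{-r/2}&0\\0&e^{r/2}\end{pmatrix}\kappa(\theta_2),
\qquad r>0,\qquad
\kappa(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},
\]
determines $\theta_1,\theta_2$ modulo $\pi$. Let $E$ be the family $(\theta_1/\pi,\theta_2/\pi)$ with size function $\nu$, and let $E'$ be the same family with size function $\nu+2$. Friedlander and Iwaniec \cite{FI} proved that
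\begin{equation}\label{FI}
\pi_E(x)\asymp x/\log x
\end{equation}
under a weak form of the Elliott--Halberstam conjecture. See Sedunova \cite{Se} for unconditional results on almost primes.

\begin{thm}\label{thmE}
If \eqref{FI} holds, then $E$ is equidistributed over primes.
\end{thm}

\begin{thm}\label{thmEp}
Unconditionally, $E'$ is equidistributed over primes.
\end{thm}

\subsubsection{The hyperbolic case}
Write $z'$ for the conjugate of $z\in\Q(\sqrt2)$, let $\e=1+\sqrt2$, and put
\[
\Gamma(2,5)=\left\{\begin{pmatrix}z_1&\sqrt5z_2\\\sqrt5z_2'&z_1'\end{pmatrix}\in\SL_2(\R):z_1,z_2\in\Z[\sqrt2]\right\},
\qquad H=\langle\diag(\e^2,\e^{-2})\rangle.
\]
An element $\g$ with positive entries $a,b,c,d$ factors uniquely as
\[
\g=\diag(y_1^{1/2},y_1^{-1/2})\begin{pmatrix}\cosh v&\sinh v\\\sinh v&\cosh v\end{pmatrix}\diag(y_2^{1/2},y_2^{-1/2}),
\qquad y_1,y_2,v>0,
\]
and here $y_1y_2=a/d$ and $y_1/y_2=b/c$. Let $h$ be the family $(\log y_1,\log y_2)/(4\log\e)$, indexed by the double cosets in $H\backslash\Gamma(2,5)/H$ with positive entries, with size function $bc/5$.

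\begin{thm}\label{thmh}
Let $\chi_8$ be the even primitive character modulo $8$. For every $A>0$,
\[
\pi_h(x)=C\li(x)+O\Big(\frac{x}{\log^Ax}\Big),\qquad
C=\frac{12}{5}\frac{\log\e}{\sqrt2}\prod_{p\ne5}\Big(1+\frac{\chi_8(p)}{p(p-1)}\Big).
\]
Moreover, $h$ is equidistributed over primes.
\end{thm}

\begin{rem}[What is simplified]
As in \cite{PR}, which builds on \cite{FI,CKLW}, we factor each Weyl sum into two coefficients $\lambda_k$ of Hecke $L$-functions. The proof in \cite{PR} then combines the Nair--Tenenbaum theorem \cite{NT}, a Halberstam--Richert inequality, and an estimate of Erd\H{o}s--Hall type \cite{EH} which depends on zero-free regions. We use none of these three results. The identity $(2\cos t)^2=2+2\cos2t$ and a lattice point count already save a power of $\log x$. We can therefore afford to lose a smaller power, and this reduces the sum over shifted primes to one application of the sieve. The proof of Theorem \ref{thmE} is complete at the end of Section \ref{sec:ell}.

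The error term in Theorem \ref{thmh} still needs the theorem of Assing, Blomer and Li \cite{ABL} on primes in progressions, which is also the input in \cite{PR}. There we simplify only the deduction. The equidistribution statements and the asymptotic $\pi_h(x)\sim C\li(x)$ do not need that theorem; see Remark \ref{rem:BV}.
\end{rem}

\begin{rem}[An additional case]\label{rem:gap}
For $E'$ and $h$, the inequality \cite[Theorem 2.1]{PR} is applied with $p$ itself as one of the two linear forms. It would then read
\[
\sum_{p\le x}g_1(p)g_2(5p+1)\ll\frac{x}{\log^3x}\sum_{n\le x}\frac{g_1(n)}n\sum_{n\le x}\frac{g_2(n)}n,
\]
or the same with $p-4$ for $5p+1$. This is false. If $g_2=1$ and $g_1$ is the indicator of the products of primes $\equiv1\bmod4$, the two sides have orders $x/\log x$ and $x/\log^{3/2}x$. The Weyl sums in which only the factor at $p$ oscillates thus need a separate argument, which we give in Section \ref{sec:twist}.
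\end{rem}

\begin{rem}[Sources and plan]
Section \ref{sec:mult} contains the bounds for multiplicative functions. Separating small from large prime factors goes back to Erd\H{o}s \cite{Er}, and the single cut that we make is the one used by Holowinsky \cite{Hol}. Bounding absolute values of Hecke eigenvalues by polynomials is familiar from \cite{EMS}. Section \ref{sec:ell} proves Theorem \ref{thmE}, and Section \ref{sec:hyp} proves Theorems \ref{thmEp} and \ref{thmh}. Section \ref{sec:twist} follows the plan of Hooley \cite{Ho} and Elliott--Halberstam \cite{ElH} for sums of a prime and two squares. In place of Hooley's second moment calculation we use Plancherel's formula and the measure of a set of divisors, two standard tools in the study of divisors in intervals \cite{BT,Fo}.
\end{rem}

\section{Bounds for multiplicative functions}\label{sec:mult}

Throughout, $p$ and $q$ are primes, $\tau$ is the divisor function, $x$ is large and $\LL=\log x$. A quantity is \emph{negligible} if it is $O(x\LL^{-A})$ for every $A$. We fix a sufficiently small $\eta>0$, and write $F\lesssim G$ if $F\ll\LL^{c\eta}G$ with an absolute constant $c$. Constants implied by $\ll$ may depend on $\eta$, on exponents such as $A$, and on the frequencies $k$, $m_1$, $m_2$.

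We use two elementary facts. If $g$ is multiplicative and $0\le g\le\tau^2$, then
\begin{equation}\label{euler}
\sum_{a\le x}\frac{g(a)}a\le\prod_{q\le x}\sum_{j\ge0}\frac{g(q^j)}{q^j}\ll\exp\sum_{q\le x}\frac{g(q)}q .
\end{equation}
For bounded coefficients $c_q$, Mertens' estimates give
\begin{equation}\label{mertens}
\sum_{q\le x}\frac{c_q}q=\sum_q\frac{c_q}{q^{1+1/\LL}}+O(1).
\end{equation}

\subsection{Sums over shifted primes}
Put $u=\eta\log\LL$ and $y=x^{1/u}$. Every positive integer factors uniquely as $ab$, where the \emph{smooth} part $a$ has only prime factors $\le y$ and the \emph{rough} part $b$ has only prime factors $>y$. A rough $b\le6x$ has at most $u+1$ prime factors, so $\tau(b)\le2^{u+1}\lesssim1$. Call $n\le6x$ \emph{bad} if its smooth part exceeds $x^{1/10}$.

\begin{lem}\label{rankin}
The number of bad integers is negligible.
\end{lem}

\begin{proof}
We use Rankin's trick. Fix $B>0$ and let $\sigma=B/\log y$. Then $q^\sigma=1+O_B(\log q/\log y)$ for $q\le y$, so the number in question is at most
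\[
6x\sum_{\substack{a>x^{1/10}\\a\text{ smooth}}}\frac1a
\le6x^{1-\sigma/10}\prod_{q\le y}(1-q^{\sigma-1})^{-1}\ll_Bx\LL^{1-B\eta/10}.
\]
Here $B$ is arbitrary.
\end{proof}

By H\"older's inequality and $\sum_{n\le6x}\tau(n)^4\ll x\LL^{15}$, bad integers remain negligible when weighted by $\tau(n)$ or $\tau(n)\tau(n\pm4)$.

We quote the upper bound sieve in the following form \cite[Theorem 2.2]{HR}. If $\omega(q)\le\min(3,q-1)$ residue classes modulo each $q\le y$ are removed from an interval of length $T$, then $\ll(T+y)\prod_{q\le y}(1-\omega(q)/q)$ integers remain.

\begin{lem}\label{sieve}
Let $1\le j\le3$ and $a\le x$, and let $J$ be an interval. The number of $n\in J$ which lie in a given class modulo $a$, and avoid $j$ given classes modulo each $q\le y$ with $q\nmid30a$, is $\lesssim(|J|/a+y)\LL^{-j}$.
\end{lem}

\begin{proof}
Write $n=n_0+at$ and sieve in $t$. The product over $q$ is $\ll(a/\varphi(a))^j(\log y)^{-j}\ll(\log\LL)^{2j}\LL^{-j}$.
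\end{proof}

\begin{prop}\label{shifted}
Let $g_1,g_2$ be multiplicative with $0\le g_i\le\tau$, and let $\ell(n)$ be $n-4$ or $5n+1$. Put $P(g)=\exp\sum_{q\le x}(g(q)-1)/q$. Then
\[
\sum_{2<p\le x}g_1(p+2)g_2(p-2)\lesssim\frac x\LL P(g_1)P(g_2),\qquad
\sum_{4<p\le x}g_1(\ell(p))\lesssim\frac x\LL P(g_1).
\]
\end{prop}

\begin{proof}
Since $P(g_i)\gg1/\LL$, we may discard from the first sum the primes $p\le y$ and those for which $p+2$ or $p-2$ is bad. The smooth parts $a_1,a_2\le x^{1/10}$ of $p+2$ and $p-2$ are coprime, and the summand is $\lesssim g_1(a_1)g_2(a_2)$. Given $a_1$ and $a_2$, the prime $p$ lies in one class modulo $a_1a_2$, and it avoids $0,2,-2$ modulo each $q\le y$ with $q\nmid30a_1a_2$. By Lemma \ref{sieve} the sum is
\[
\lesssim\frac x{\LL^3}\sum_{a_1\le x}\frac{g_1(a_1)}{a_1}\sum_{a_2\le x}\frac{g_2(a_2)}{a_2},
\]
and \eqref{euler} gives the first bound. For the second there is one smooth part $a$, and $p$ avoids two classes, namely $0$ and the root of $\ell$. The same argument gives $\lesssim x\LL^{-2}\sum_{a\le x}g_1(a)/a$.
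\end{proof}

\subsection{Weyl sums in \texorpdfstring{$\Z[i]$ and $\Z[\sqrt2]$}{two quadratic rings}}
Let $K$ be $\Q(i)$ or $\Q(\sqrt2)$, with norm $N$ and quadratic character $\chi=\chi_4$ or $\chi_8$. The number of ideals of norm $n$ is $\rho(n)=\sum_{d\mid n}\chi(d)$.

In $\Z[i]$ we consider only ideals of odd norm. Each has a unique \emph{primary} generator $z\equiv1\bmod(1+i)^3$, and we put $\xi((z))=z/|z|$. In $\Z[\sqrt2]$ every non-zero ideal has a totally positive generator $z$, unique up to powers of $\e^2$, and we put
\[
\xi((z))=e(\phi(z)),\qquad\phi(z)=\frac{\log(z/z')}{4\log\e}.
\]
This is well defined because $\phi(\e^2z)=\phi(z)+1$. In both cases let
\[
\lambda_k(n)=\sum_{N\mathfrak a=n}\xi(\mathfrak a)^k,\qquad L_k(s)=\sum_{n\ge1}\lambda_k(n)n^{-s}\qquad(k\in\Z).
\]
Conjugating an ideal inverts $\xi$. So $\lambda_k$ is real and multiplicative, and $|\lambda_k|\le\rho\le\tau$. We have $\lambda_0(n)=\rho(n)$, except for even $n$ in the Gaussian case.

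The next lemma is Gauss's argument. Theorem \ref{thmE} needs only the case $d=1$.

\begin{lem}\label{gauss}
If $k\ne0$ and $(c,d)=1$, then
\[
\sum_{\substack{n\le T\\n\equiv c\bmod d}}\lambda_k(n)\ll(\sqrt T+d)\log2d .
\]
\end{lem}

\begin{proof}
View $\OK$ as a lattice in the plane. Let $\mathcal F$ be the unit disc, respectively the sector $\{z,z'>0,\ zz'\le1,\ 0\le\phi(z)<1\}$. Let $F(z)$ be $(z/|z|)^k$, respectively $e(k\phi(z))$. Then $F$ is homogeneous of degree zero and $\int_{\mathcal F}F=0$. In the real case this holds because area is a constant multiple of $d(zz')\,d\phi$.

The sum of $F$ over the non-zero points in $R\mathcal F$ of any translate of $4\OK$ is $O(1+R)$. To see this, compare each term with the mean of $F$ over its lattice cell. Only $O(1+R)$ cells meet the boundary. On an interior cell at distance $t$ from the origin, $F$ varies by $O(1/(1+t))$, and these errors also add up to $O(1+R)$.

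By scaling, each class modulo $4d\OK$ contributes $O(1+\sqrt T/d)$ to the sum in the lemma. Note that being primary is a condition modulo $4$. The norm map $(\OK/d)^\times\to(\Z/d)^\times$ is onto for odd $d$ and its image always contains the squares, so the image has bounded index. Hence $O(d^2/\varphi(d))=O(d\log2d)$ classes occur.
\end{proof}

\begin{lem}\label{saving}
We have $P(\lambda_0)\ll1$, and $P(|\lambda_k|)\ll\LL^{1/\sqrt2-1}$ for $k\ne0$.
\end{lem}

\begin{proof}
Let $k\neq0$. For real $s>1$ both $L(s,\chi)$ and, by Lemma \ref{gauss}, $L_{2k}(s)$ are bounded. Taking logarithms of the Euler products and using \eqref{mertens}, we get the one-sided bounds
\[
\sum_{q\le x}\frac{\rho(q)}q\le\log\LL+O(1),\qquad\sum_{q\le x}\frac{\lambda_{2k}(q)}q\le O(1).
\]
The first gives $P(\lambda_0)\ll1$. If $q$ splits, then $\lambda_k(q)^2=2+\lambda_{2k}(q)$, and so
\[
2\sqrt2\,|\lambda_k(q)|\le2+\lambda_k(q)^2=2\rho(q)+\lambda_{2k}(q).
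\]
If $q$ is inert, the two outer expressions vanish. Now divide by $q$ and sum.
\end{proof}

\section{The elliptic case}\label{sec:ell}

\subsection{Parametrisation by Gaussian integers}
In this section $K=\Q(i)$.

\begin{lem}\label{factorE}
Let $n\ge3$ be odd. Then
\[
\sum_{\nu(\g)=n}e^{2i(m_1\theta_1+m_2\theta_2)}=
\begin{cases}8\lambda_{m_1+m_2}(n+2)\lambda_{m_1-m_2}(n-2),&m_1,m_2\text{ even},\\0,&\text{otherwise}.\end{cases}
\]
\end{lem}

\begin{proof}
The Cartan decomposition can be rewritten as
\[
\g=\cosh(r/2)\,\kappa(\theta_1+\theta_2)+\sinh(r/2)\,\kappa(\theta_1-\theta_2)\diag(-1,1).
\]
Hence
\begin{align*}
z_1&:=(a+d)+i(b-c)=2\cosh(r/2)e^{i(\theta_1+\theta_2)},\\
z_2&:=(d-a)+i(b+c)=2\sinh(r/2)e^{i(\theta_1-\theta_2)}.
\end{align*}
The linear map $\g\mapsto(z_1,z_2)$ identifies all integer matrices with the pairs of Gaussian integers satisfying $z_1\equiv z_2\bmod2$. Under it $Nz_1=\nu(\g)+2\det\g$ and $Nz_2=\nu(\g)-2\det\g$. We are therefore summing
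\[
(z_1/|z_1|)^{m_1+m_2}(z_2/|z_2|)^{m_1-m_2}
\]
over such pairs with norms $n+2$ and $n-2$. As $n$ is odd, $z_1$ and $z_2$ are both $\equiv1$ or both $\equiv i\bmod2$.

The maps $(z_1,z_2)\mapsto(iz_1,iz_2)$ and $(z_1,z_2)\mapsto(z_1,-z_2)$ generate a group of order $8$. It acts freely on our pairs, and each orbit contains exactly one pair of primary numbers. The two maps multiply the summand by $(-1)^{m_1}$ and $(-1)^{m_1-m_2}$, and the lemma follows.
\end{proof}

\subsection{Equidistribution over primes}

\begin{proof}[Proof of Theorem \ref{thmE}]
If $m\ne0$, then at least one of $m_1\pm m_2$ is non-zero. By Lemma \ref{factorE}, Proposition \ref{shifted} and Lemma \ref{saving}, the sum in \eqref{weyl} is
\[
\lesssim\frac x\LL P(|\lambda_{m_1+m_2}|)P(|\lambda_{m_1-m_2}|)\ll x\LL^{1/\sqrt2-2}.
\]
Since $\eta$ is small, it is $O(x\LL^{-5/4})$. By \eqref{FI} this is $o(\pi_E(x))$.
\end{proof}

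\begin{rem}
Hecke's equidistribution theorem would replace $1/\sqrt2$ in Lemma \ref{saving} by $2/\pi+o(1)$. The hypothesis \eqref{FI} can then be relaxed to $\pi_E(x)\gg x\LL^{-1-\delta}$ for some $\delta<1-2/\pi$. This falls short, by an arbitrarily small power of $\LL$, of the relaxation noted after \cite[Theorem 1.1]{PR}.
\end{rem}

\section{The hyperbolic case}\label{sec:hyp}

\subsection{Parametrisation of the double cosets}

\begin{lem}\label{factorh}
Let $K=\Q(\sqrt2)$ and $n\ge1$. The sum of $e(m\cdot h(\g))$ over the double cosets of size $n$ equals
\[
2\lambda_{(m_1+m_2)/2}(5n+1)\,\lambda_{(m_1-m_2)/2}(n)
\]
if $m_1\equiv m_2\bmod2$, and vanishes otherwise.
\end{lem}

\begin{proof}
The matrices in question correspond to the totally positive $z_1,z_2$ of norms $5n+1$ and $n$. From $y_1y_2=z_1/z_1'$ and $y_1/y_2=z_2/z_2'$ we get
\[
m\cdot h(\g)=\tfrac12(m_1+m_2)\phi(z_1)+\tfrac12(m_1-m_2)\phi(z_2).
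\]
Multiplication by $H$ on both sides sends $(z_1,z_2)$ to $(\e^{2(i+j)}z_1,\e^{2(i-j)}z_2)$ with $i,j\in\Z$. So each pair of ideals comes from exactly two double cosets, represented by $(z_1,z_2)$ and $(\e^2z_1,z_2)$. Their summands differ by the factor $(-1)^{m_1+m_2}$.
\end{proof}

\subsection{A Titchmarsh divisor problem}
To treat $h$ and $E'$ together, let $(K,\ell(n),w)$ be
\[
(\Q(\sqrt2),\,5n+1,\,1)\qquad\text{or}\qquad(\Q(i),\,n-4,\,2).
\]
Let $\alpha\in\{5,1\}$ be the leading coefficient of $\ell$, and put
\begin{gather*}
T_k(x)=\sum_{4<p\le x}\lambda_k(p)\rho(\ell(p)),\\
\mathfrak S=L(1,\chi)\prod_{q\mid\alpha}\Big(1-\frac{\chi(q)}q\Big)\prod_{q\nmid\alpha}\Big(1+\frac{\chi(q)}{q(q-1)}\Big)>0.
\end{gather*}

\begin{thm}\label{titch}
\textup{(a)} For every $A>0$ we have $T_0(x)=w\mathfrak S\li(x)+O(x\LL^{-A})$.

\textup{(b)} For $k\ne0$ we have $T_k(x)\ll x\LL^{-26/25}$.
\end{thm}

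\subsubsection{The hyperbola method}
Fix $A\ge1$. By dyadic subdivision and partial summation it suffices to show that
\[
T_k^*=\sum_{x/2<p\le x}\lambda_k(p)\rho(\ell(p))\log p
\]
is $w\mathfrak Sx/2+O(x\LL^{-A})$ for $k=0$, and $O(x\LL^{-1/25})$ for $k\ne0$.

Let $l(p)$ be the odd part of $\ell(p)$, so that $\rho(\ell(p))=\rho(l(p))$. For odd $l$, pairing $d$ with $l/d$ gives
\[
\rho(l)=(1+\chi(l))\sum_{d\mid l,\ d<\sqrt l}\chi(d)+\chi(\sqrt l),
\]
where the last term is present only for squares. So only primes with $\chi(p)=\chi(l(p))=1$ contribute. In the Gaussian case these are the primes $p\equiv1\bmod4$. In the real case
\begin{align*}
p\equiv1,9,17,25\bmod32&\quad\text{gives}\quad l(p)=(5p+1)/2\equiv3,7,3,7\bmod8,\\
p\equiv7,15,23,31\bmod32&\quad\text{gives}\quad l(p)=(5p+1)/4\equiv1,3,5,7\bmod8.
\end{align*}
In either case there remain $4w$ classes $c\bmod32$, and on each of them $l$ agrees with a linear polynomial $l_c$.

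Cut $(x/2,x]$ into $Z=\lfloor\LL^{A+1}\rfloor$ intervals $J=(X,X']$ of equal length. For $p\in J$ with $p\equiv c\bmod32$, replace the cut-off $\sqrt{l(p)}$ by the constant $D=\sqrt{l_c(X)}$, which satisfies $\sqrt x\ll D\le2\sqrt x$. This affects $O(\sqrt x/Z)$ values of $d$, each of which divides $\ell(n)$ for $O(\sqrt x/Z)$ integers $n\in J$. The total error is $O(x\LL/Z)$. Hence
\begin{equation}\label{frozen}
T_k^*=2\sum_{J,c}\Sigma_k(J,c)+O(x\LL^{-A}),\qquad
\Sigma_k(J,c)=\sum_{d\le D}\chi(d)\sum_{\substack{p\in J,\ d\mid\ell(p)\\p\equiv c\bmod32}}\lambda_k(p)\log p.
\end{equation}
Only $d$ coprime to $2\alpha$ contribute, and for these $p$ runs through one reduced class modulo $32d$. Negligible errors in $\Sigma_k(J,c)$ remain negligible after summing over $J$ and $c$.

\subsubsection{Counting}
We need the following case of \cite[Theorem 2.1]{ABL}. There is $\delta>0$ such that, for odd $b,c$, for $D\le X^{1/2+\delta}$ and for every $B>0$,
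\begin{equation}\label{ABL}
\sum_{\substack{d\le D,\ (d,\alpha)=1\\d\equiv b\bmod8}}\Bigg(\sum_{\substack{n\le X,\ d\mid\ell(n)\\n\equiv c\bmod32}}\Lambda(n)-\frac1{\varphi(32d)}\sum_{\substack{n\le X\\(n,2d)=1}}\Lambda(n)\Bigg)\ll\frac X{\log^BX}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{titch}\,\textup{(a)}]
In \eqref{frozen} we have $\lambda_0(p)=2$, and $\chi(d)$ depends only on $d\bmod8$. Apply \eqref{ABL} and the prime number theorem at both ends of $J$. Higher prime powers $n\in J$ contribute $O(x^{2/3})$, as each is counted at most $\tau(\ell(n))$ times. Up to a negligible error,
\[
\Sigma_0(J,c)=\frac{|J|}8\sum_{d\le D,\ (d,\alpha)=1}\frac{\chi(d)}{\varphi(d)}.
\]
Insert $1/\varphi(d)=d^{-1}\sum_{f\mid d}\mu^2(f)/\varphi(f)$ and sum over $d/f$ first. The last sum becomes
\[
\sum_{(f,\alpha)=1}\frac{\mu^2(f)\chi(f)}{f\varphi(f)}\bigg(L(1,\chi)\prod_{q\mid\alpha}\Big(1-\frac{\chi(q)}q\Big)+O\big(\sqrt{f/D}\big)\bigg)=\mathfrak S+O(D^{-1/2}).
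\]
Summing over $J$ and the $4w$ classes $c$ gives $T_0^*=w\mathfrak Sx/2+O(x\LL^{-A})$.
\end{proof}

\subsection{The twisted sum}\label{sec:twist}
Let $k\ne0$, and put
\[
U=\exp(\LL^\eta),\qquad D_0=\sqrt x/U^3.
\]
For $d\le D_0$ the cancellation in \eqref{frozen} comes from $\lambda_k(p)$. For $d>D_0$ it comes from $\chi(d)$.

\subsubsection{Small divisors}
We need a Bombieri--Vinogradov theorem for $\lambda_k$. The general result \cite[Theorem 1.1]{JLTW} excludes forms equal to a quadratic twist of themselves, so we include the usual proof by Vaughan's identity.

Let $\Lambda_k$ and $\mu_k$ be the Dirichlet coefficients of $-L_k'/L_k$ and $1/L_k$. Then $\Lambda_k(p)=\lambda_k(p)\log p$, $|\Lambda_k|\le2\Lambda$ and $|\mu_k|\le\tau$. We quote two classical results. The first is the prime number theorem for the Gr\"ossencharacters $\xi^k(\psi\circ N)$, whose $L$-functions have neither a pole nor an exceptional zero (see \cite{Mi}, or \cite[Theorems 5.13 and 5.35]{IK}). For every $B>0$ and every Dirichlet character $\psi$ of modulus at most $\log^BT$, it gives
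\begin{equation}\label{SW}
\sum_{n\le T}\Lambda_k(n)\psi(n)\ll T\log^{-B}T.
\end{equation}
The second is the bilinear large sieve \cite[Chapter 28]{Da}. If $f$ and $g$ are supported on $[1,M]$ and $[1,N]$, and the star restricts to primitive characters, then
\begin{multline}\label{LS}
\sum_{r\le R}\frac r{\varphi(r)}\sideset{}{^*}\sum_{\psi\bmod r}\Big|\sum_{mn\le X}f(m)g(n)\psi(mn)\Big|\\
\ll(M+R^2)^{1/2}(N+R^2)^{1/2}\|f\|_2\|g\|_2\log2MN.
\end{multline}

\begin{lem}\label{BV}
Let $Q=32D_0$. Uniformly for $X\le x$, the following sum is negligible:
\[
\sum_{d\le Q}\max_{(c,d)=1}\Big|\sum_{\substack{p\le X\\p\equiv c\bmod d}}\lambda_k(p)\log p\Big|.
\]
\end{lem}

\begin{proof}
We may sum $\Lambda_k(n)$ instead, at a cost $O(Q\sqrt x)$. Let $\flat$ and $\sharp$ denote restriction to integers $\le U$ and $>U$. Vaughan's identity reads
\[
\Lambda_k=\Lambda_k^\flat+\mu_k^\flat*(\lambda_k\log)-\mu_k^\flat*\Lambda_k^\flat*\lambda_k+f*\Lambda_k^\sharp,\qquad f=\mu_k^\sharp*\lambda_k.
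\]
The first term contributes $O(QU)$. In the next two, apply Lemma \ref{gauss} and partial summation to the variable of $\lambda_k$. They contribute $\ll QU^2\sqrt x\LL^3\ll x\LL^3/U$. All of this is negligible.

In the last term both factors vanish on $[1,U]$, and $|f|\le\tau^3$. Detect the congruence by characters modulo $d$, and write $d=rs$ with $r$ the conductor. The contribution is at most
\[
\sum_{s\le Q}\frac1{\varphi(s)}\sum_{r\le Q}\frac1{\varphi(r)}\sideset{}{^*}\sum_{\psi\bmod r}\Big|\sum_{\substack{mn\le X\\(mn,s)=1}}f(m)\Lambda_k^\sharp(n)\psi(mn)\Big|.
\]
Fix $B>0$. For $r\le\LL^B$, sum first over $U<n\le X/m$. Dropping the condition $(n,s)=1$ costs $O(\LL^2)$. Since $\log U=\LL^\eta$, \eqref{SW} shows that the sum over $n$ is $O(xm^{-1}\LL^{-B'})$ for every $B'$. So these $r$ are negligible.

For $r>\LL^B$, split into dyadic ranges $r\asymp R$, $m\asymp M$, $n\asymp N$, where $M,N\ge U$ and $MN\ll x$. For each $s$, \eqref{LS} bounds such a range by
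\[
\LL^{O(1)}\big(x/R+x/\sqrt U+R\sqrt x\big)\ll x\LL^{O(1)-B},
\]
where the $O(1)$ is absolute. As $B$ is arbitrary, the lemma follows.
\end{proof}

\subsubsection{Divisors near the square root}

\begin{lem}\label{middle}
For $J$ and $D$ as in \eqref{frozen},
\[
\sum_{p\in J}\Big|\sum_{\substack{d\mid\ell(p)\\D_0<d\le D}}\chi(d)\Big|\ll|J|\LL^{-26/25}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{rankin} we may assume that $\ell(p)=ab$, with smooth part $a\le x^{1/10}$ and rough part $b$. For $t>0$ put
\[
\Delta(a,t)=\sum_{\substack{d\mid a\\D_0<dt\le D}}\chi(d).
\]
This vanishes unless $x^{1/3}<t\le2\sqrt x$. The absolute value in the lemma is at most $\sum_{f\mid b}|\Delta(a,f)|$. Given $a$ and $f$, the prime $p$ lies in one class modulo $af\le2x^{3/5}$, and it avoids two classes modulo each $q\le y$ with $q\nmid30a$. By Lemma \ref{sieve} there are $\lesssim|J|/(af\LL^2)$ such primes.

We next replace the sum over rough $f$ by an integral. The function $\Delta(a,\cdot)$ is bounded by $\tau(a)$, and its support splits into at most $2\tau(a)$ intervals $(t_1,t_2]$ on which it is constant. On each of them, Lemma \ref{sieve} with $j=1$ and partial summation give
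\[
\sum_{\substack{t_1<f\le t_2\\f\text{ rough}}}\frac1f\lesssim\frac1\LL\int_{t_1}^{t_2}\frac{dt}t+yx^{-1/3}.
\]
The last term contributes negligibly. So our sum is, up to a negligible error,
\begin{equation}\label{toV}
\lesssim\frac{|J|}{\LL^3}V,\qquad V=\sum_{a\le x^{1/10}}\frac1a\int_0^\infty|\Delta(a,t)|\frac{dt}t.
\end{equation}
By Cauchy--Schwarz, $V^2\le V_0V_2$, where $V_0$ and $V_2$ are defined like $V$ with $1_{\Delta\ne0}$ and $|\Delta|^2$ in place of $|\Delta|$.

The support of $\Delta(a,\cdot)$ lies in $[1,x]$. It is also covered by $\tau(a)$ intervals of logarithmic length $\log(D/D_0)\lesssim1$. Its logarithmic measure is therefore $\lesssim\min(\LL,\tau(a))\le(\LL\tau(a))^{1/2}$, and \eqref{euler} gives
\[
V_0\lesssim\LL^{1/2+\sqrt2}.
\]

For real $s$ put $\rho_s(a)=\sum_{d\mid a}\chi(d)d^{is}$. Then
\[
\Big|\int_0^\infty\Delta(a,t)t^{-is}\frac{dt}t\Big|=\Big|\rho_s(a)\int_{D_0}^Dt^{-is}\frac{dt}t\Big|\lesssim\frac{|\rho_s(a)|}{1+|s|}.
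\]
Since $|\rho_s(q)|^2\le2+2\operatorname{Re}\chi(q)q^{is}$, it follows from \eqref{euler} and \eqref{mertens} that
\[
\sum_{a\le x}\frac{|\rho_s(a)|^2}a\ll\LL^2|L(1+1/\LL-is,\chi)|^2\ll\LL^2\log^2(2+|s|).
\]
Plancherel's formula now gives $V_2\lesssim\LL^2$. Thus the bound in \eqref{toV} is $\lesssim|J|\LL^{1/\sqrt2-7/4}$. This suffices, because $7/4-1/\sqrt2=1.0428\ldots>26/25$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{titch}\,\textup{(b)}]
In $\Sigma_k(J,c)$ the terms with $d\le D_0$ are negligible by Lemma \ref{BV}. Since $|\lambda_k(p)|\log p\le2\LL$, the other terms contribute $O(|J|\LL^{-1/25})$ by Lemma \ref{middle}. Hence $T_k^*\ll x\LL^{-1/25}$.
\end{proof}

\subsection{Counting and equidistribution over primes}

\begin{proof}[Proof of Theorems \ref{thmEp} and \ref{thmh}]
By Lemmas \ref{factorE} and \ref{factorh} with $m=0$,
\[
\pi_{E'}(x)=8T_0(x),\qquad\pi_h(x)=2T_0(x)+O(1),
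\]
each for its own field. By Theorem \ref{titch}\,(a) both are $\asymp x/\LL$. In the real case $w=1$, $L(1,\chi_8)=\log\e/\sqrt2$ and $\chi_8(5)=-1$. So $2w\mathfrak S=C$, which proves the formula for $\pi_h(x)$.

For $m\ne0$, the same lemmas show that the sum in \eqref{weyl} is, up to $O(1)$, a constant multiple of
\[
\sum_{4<p\le x}\lambda_j(\ell(p))\lambda_k(p),\qquad(j,k)\ne(0,0).
\]
If $j\ne0$, we use $|\lambda_k(p)|\le2$, and Proposition \ref{shifted} and Lemma \ref{saving} give the bound $O(x\LL^{-5/4})$. If $j=0$, the sum is $T_k(x)\ll x\LL^{-26/25}$. In both cases \eqref{weyl} holds.
\end{proof}

\begin{rem}\label{rem:BV}
One may also split $\Sigma_0(J,c)$ at $D_0$, and use the classical Bombieri--Vinogradov theorem and Lemma \ref{middle} in place of \eqref{ABL}. This proves Theorem \ref{titch}\,(a) with error $O(x\LL^{-26/25})$. So \eqref{ABL} is needed only for the strong error term in Theorem \ref{thmh}.
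\end{rem}

\begin{rem}
The case $j=0$, mentioned in Remark \ref{rem:gap}, cannot be settled by taking absolute values. Indeed $2|\lambda_k(p)|\ge\lambda_k(p)^2=\lambda_0(p)+\lambda_{2k}(p)$ for odd $p$, so Theorem \ref{titch} gives $\sum_{4<p\le x}|\lambda_k(p)|\rho(\ell(p))\gg x/\LL$.
\end{rem}

\end{document}
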